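\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\rU}{\mathrm U}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{$K$-theory is the only obstruction to good Wannier bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
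\maketitle

\begin{abstract}
We determine when an insulator without symmetry has an exponentially localised Wannier basis, in every dimension and on every space of bounded geometry. If the occupied states fill the space, such a basis exists exactly when their class in the $K$-theory of the uniform Roe algebra is a difference of atomic classes. The general case reduces to this one on the region which the states occupy. We also show that the same $K$-group classifies gapped Hamiltonians up to homotopy, with no addition of bands. Both results rest on a cancellation theorem, which we deduce from the solution of the Kadison--Singer problem.
\end{abstract}

\section{Introduction}

The electrons of an insulator occupy the range of a spectral projection $P$, cut out by a gap in the spectrum of the Hamiltonian. They can be pictured as sitting in atomic orbitals when $\Ran P$ has a \emph{Wannier basis}, an orthonormal basis of functions which decay uniformly away from their centres. For a crystal of dimension at most three, a periodic and exponentially localised basis exists precisely when the Chern numbers vanish \cite{Brouder}. Ludewig and Thiang \cite{LT1} replaced the lattice by any group $\Gamma$ of polynomial growth, and showed that a rapidly decaying periodic basis exists precisely when a certain $C^*_r(\Gamma)$-module is free. $K$-theory only decides whether this module is \emph{stably} free. They closed the gap between the two notions for two nonabelian groups, by stable rank arguments.

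Real materials have no exact symmetry. In \cite{LT2}, the same authors asked which subspaces have a localised basis when periodicity is dropped altogether, and what the obstruction is. They found one obstruction, in the $K$-theory of the Roe algebra; related necessary conditions appear in \cite{KM,LS,MMP,RP}. Existence has proved harder. It is classical in dimension one \cite{NN}. On the lattice $\ZZ^2$, Bols \cite{Bols} recently proved the conjecture of \cite{MMP} that the Chern number is the only obstruction. In this paper we give a necessary and sufficient condition in all dimensions and all geometries.

\medskip
\noindent{\bf Basic Setup.} Let $X$ be a countable, uniformly discrete metric space of \emph{bounded geometry}: the closed balls satisfy $N(r):=\sup_x|B_r(x)|<\infty$ for all $r$. A \emph{Hilbert space over $X$} is a sum $\cH=\bigoplus_{x\in X}\cH_x$ of separable Hilbert spaces, and $\chi_Y$ denotes the projection onto the summands in $Y\subset X$. An \emph{insulator} is a nonzero orthogonal projection $P$ on $\cH$ which is controlled and exponentially local, in the sense of Def.~\ref{def:local}.

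\medskip
Gapped spectral projections of tight-binding Hamiltonians are insulators. So are those of magnetic Schr\"odinger operators on manifolds of bounded geometry (Prop.~\ref{prop:spectral}).

A \emph{family} is a set $D$ with a map $i\mapsto x_i$ to $X$ whose fibres have uniformly bounded size. Then $\ell^2(D)$ is a Hilbert space over $X$. An orthonormal basis $(w_i)_{i\in D}$ of $\Ran P$ is called a \emph{good} (resp.\ \emph{controlled}) Wannier basis if the operator $\ell^2(D)\to\cH$, $\delta_i\mapsto w_i$, is exponentially local (resp.\ controlled). A good basis satisfies
\begin{equation}\label{eq:decay}
\|\chi_{X\setminus B_r(x_i)}w_i\|\le Ce^{-\lambda r}\qquad\text{for all } i\in D,\ r\geq 0,
\end{equation}
with some $C,\lambda>0$. On spaces of subexponential growth, such as $\ZZ^d$, being good is equivalent to \eqref{eq:decay}; see Remark~\ref{rem:decay}.

An insulator has a class $[P]\in K_0(C^*_u(X))$, where $C^*_u(X)$ is the uniform Roe algebra. We call a class \emph{atomic} if it lies in the image of $K_0(\ell^\infty(X))=\ell^\infty(X,\ZZ)$. Finally, $P$ \emph{fills} a subset $Y\subset X$ if there are $\varepsilon,r>0$ with $\|P\chi_{B_r(x)}\|\ge\varepsilon$ for all $x\in Y$. For instance, every periodic insulator fills $X$.

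\begin{theorem}\label{thm:A}
For an insulator $P$ which fills $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ has a good Wannier basis.
\item[(ii)] $P$ has a controlled Wannier basis.
\item[(iii)] The class $[P]\in K_0(C^*_u(X))$ is atomic.
\end{enumerate}
\end{theorem}

No growth, dimension or amenability condition is placed on $X$. In \S\ref{sec:main} we also remove the filling assumption, by passing to the part of $X$ that $P$ occupies. The method further shows that $K$-theory is a complete invariant of gapped phases.

\begin{theorem}\label{thm:B}
Assume that $\inf_x|B_r(x)|\to\infty$ as $r\to\infty$, as is the case for every infinite connected graph. Let $H_0,H_1$ be invertible self-adjoint operators of finite propagation on $\ell^2(X)\otimes\CC^k$. Suppose that their Fermi projections $P_j=1_{(-\infty,0)}(H_j)$, and the complements $1-P_j$, fill $X$. Then $H_0$ and $H_1$ are joined by a norm-continuous path of invertible self-adjoint operators of uniformly bounded propagation on the same space if and only if $[P_0]=[P_1]$ in $K_0(C^*_u(X))$.
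\end{theorem}

The periodic analogue of Thm.~\ref{thm:B} is false, as the Hopf insulator shows \cite{MRW}. Our theorems say that unstable topology of this kind never survives the loss of symmetry.

The substance of both results is that auxiliary atomic bands can be cancelled. For vector bundles, this is done by putting two subbundles in general position, which requires the rank to be large compared with the dimension of the base. We obtain general position instead from the theorem of Marcus, Spielman and Srivastava \cite{MSS} that solved the Kadison--Singer problem. It allows us to select one orbital out of each block of a thousand, so that the selected orbitals from different orthonormal systems are nearly orthogonal. The size of the blocks is independent of $X$ and of the decay rates. The selection follows no pattern, but in the absence of symmetry it need not.

We set up the operator algebras in \S\ref{sec:algebras}--\S\ref{sec:class}, prove the cancellation results in \S\ref{sec:cancel}--\S\ref{sec:unitary}, and deduce the theorems in \S\ref{sec:main}. In \S\ref{sec:appl} we compute the obstruction. On $\RR^d$ it consists of $\lfloor d/2\rfloor$ classes in bounded cohomology. On even-dimensional hyperbolic spaces it is a single integer, the invariant of \cite{LT2}. It follows that there are hyperbolic crystals which have good Wannier bases, although none that is periodic for any supercell.

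\section{Algebras of rapidly decaying operators}\label{sec:algebras}

A bounded operator $T$ between Hilbert spaces over $X$ has \emph{propagation at most $r$} if $\chi_xT\chi_y=0$ whenever $d(x,y)>r$.

\begin{definition}\label{def:local}
We call $T$ \emph{controlled} if it is a norm limit of operators $T'$ of finite propagation, each satisfying $\sup_{x,y}\operatorname{rank}(\chi_xT'\chi_y)<\infty$. We call $T$ \emph{exponentially local} if $T=\sum_jT_j$, where $T_j$ has propagation at most $r_j$ and $\sum_je^{\lambda r_j}\|T_j\|<\infty$ for some $\lambda>0$.
\end{definition}

Both classes are closed under sums, products and adjoints. The product of a controlled operator with an operator of finite propagation is controlled. The rank condition is automatic if the domain is $\ell^2(D)$ for a family $D$. The controlled operators on $\cH$ form a $C^*$-algebra, which for $\cH=\ell^2(X)\otimes\CC^k$ is $\mathrm M_k(C^*_u(X))$, by definition of the uniform Roe algebra.

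The following is a form of the Combes--Thomas argument, cf.\ \cite{Jaffard}.

\begin{lemma}\label{lem:series}
If $T=T^*$ is exponentially local and $\|T\|<1$, then $(1-T)^{-1/2}$ is exponentially local.
\end{lemma}

\begin{proof}
Write $T=\sum T_j$ as in Def.~\ref{def:local}. After merging finitely many terms into one, we have $\sum\|T_j\|<1$. By dominated convergence, we can then decrease $\lambda$ until $a:=\sum e^{\lambda r_j}\|T_j\|<1$. Expand the binomial series of $(1-T)^{-1/2}$ into products of the $T_j$. As propagation is subadditive, the weighted sum of the norms of all terms is at most $(1-a)^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:improve}
An insulator with a controlled Wannier basis has a good one with the same centres.
\end{proposition}

\begin{proof}
Let $V:\ell^2(D)\to\cH$ be a controlled isometry with range $\Ran P$. Choose $V'$ of finite propagation with $\|V-V'\|\le1/4$, and put $T=PV'$. Then $T$ is exponentially local and $\|T-V\|\le1/4$. Hence $T=V(V^*T)$ is a bijection onto $\Ran P$, and $\|1-T^*T\|<1$. The isometry $T(T^*T)^{-1/2}$ has range $\Ran P$, and it is exponentially local by Lemma~\ref{lem:series}.
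\end{proof}

\begin{remark}\label{rem:decay}
Suppose that the left side of \eqref{eq:decay} is bounded by $\theta(r)$, and that at most $m$ centres lie at each point. Let $W_r$ be the part of the operator $\delta_i\mapsto w_i$ whose entries have $r-1<d(x,x_i)\le r$. The Cauchy--Schwarz inequality gives
\[
\|W_r\|^2\le mN(r)\,\theta(r-1)^2,\qquad r=1,2,\dots
\]
So \eqref{eq:decay} implies that the basis is good if $N(r)=e^{o(r)}$. If $N$ grows polynomially, then the rapidly decaying bases of \cite{LT2} are controlled. For exponential growth, being good asks for more than \eqref{eq:decay}, and our non-existence statements concern good and controlled bases only. The condition of being controlled plays the role of membership in the Hilbert module of \cite{LT1}.
\end{remark}

Let $M$ be a Riemannian manifold of bounded geometry. Choose a uniformly discrete set $X\subset M$ and a Borel partition of $M$ into cells, one for each $x\in X$, lying within a fixed distance of $x$. The $L^2$-sections of a Hermitian vector bundle then form a Hilbert space over $X$.

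\begin{proposition}\label{prop:spectral}
Let $H$ be one of the following operators.
\begin{enumerate}
\item[(a)] A self-adjoint, exponentially local operator on $\ell^2(X)\otimes\CC^k$.
\item[(b)] An operator $\nabla^*\nabla+V$ on $M$, where $\nabla$ is a metric connection and $V$ is a bounded symmetric potential.
\end{enumerate}
If $S\neq\emptyset$ is a compact part of the spectrum of $H$, separated from the rest, then $P=1_S(H)$ is an insulator.
\end{proposition}

\begin{proof}
In case (a), put $K=H$. In case (b), we may assume $V\ge0$, and put
\[
K=e^{-H}=\pi^{-1/2}\int_0^\infty e^{-s^2/4}\cos(s\sqrt H)\,ds .
\]
The wave equation has finite propagation speed \cite{CGT}, so $K$ is exponentially local.

Let us check that it is controlled. Domination by the scalar heat kernel \cite{Guneysu}, together with the usual on-diagonal bound \cite{CGT}, gives $\tr(\chi_xe^{-tH}\chi_x)\le C\max(1,t^{-\dim M/2})$. Therefore $\tr(\chi_x(1+H)^{-l}\chi_x)$ is bounded in $x$ for $l>\dim M/2$. If $\psi$ is an even Schwartz function with compactly supported Fourier transform, it follows that $\psi(\sqrt H)$ has finite propagation and blocks of bounded Hilbert--Schmidt norm. These blocks can be uniformly approximated by blocks of bounded rank, so $\psi(\sqrt H)$ is controlled. Such operators approximate $K$ in norm.

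In both cases $P=f(K)$, with $f$ continuous on the spectrum of $K$, and $f(0)=0$ in case (b). Thus $P$ is controlled. Choose a real polynomial $G$ in $K$ with $\|G-(2P-1)\|\le1/4$. Then $\|1-G^2\|<1$ and $2P-1=G(G^2)^{-1/2}$, so $P$ is exponentially local by Lemma~\ref{lem:series}.
\end{proof}

\section{The $K$-theory class of an insulator}\label{sec:class}

Let $P,Q$ be controlled projections on Hilbert spaces over $X$. We write $P\lesssim Q$ if there is a controlled $V$ with $V^*V=P$ and $VV^*\le Q$, and $P\cong Q$ if $VV^*=Q$ can be achieved. If a controlled operator $T=QTP$ is bounded below on $\Ran P$, its polar part is controlled and shows that $P\lesssim Q$. Controlled projections at distance less than $1$ are equivalent, hence so are homotopic ones.

We use the same letter for a family $D$ and for the identity operator on $\ell^2(D)$, and write $kD$ for the family $D\times\{1,\dots,k\}$. Subsets of $X$ are families in the obvious way. In this notation, \emph{$P$ has a controlled Wannier basis if and only if $P\cong D$ for some family $D$.}

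\begin{lemma}\label{lem:free}
Every controlled projection $P$ satisfies $P\lesssim kX$ for some $k$.
\end{lemma}

\begin{proof}
Choose $P'$ of finite propagation, with blocks of bounded rank, such that $\|P-P'\|<1$. Let $\pi_x$ project onto the span of the ranges of the blocks $\chi_xP'\chi_y$, and let $\pi=\bigoplus\pi_x$. The ranks of the $\pi_x$ are bounded by some $k$, so $\pi\lesssim kX$. Since $\pi P'=P'$, we have $\|(1-\pi)P\|<1$. Hence $\pi P$ is bounded below on $\Ran P$, and $P\lesssim\pi$.
\end{proof}

Thus $P$ is equivalent to a projection in some $\mathrm M_k(C^*_u(X))$, which defines $[P]\in K_0(C^*_u(X))$. By the definition of $K_0$,
\begin{equation}\label{eq:stable}
[P]=[Q]\quad\Longleftrightarrow\quad P\oplus D\cong Q\oplus D\ \text{ for some family }D .
\end{equation}
The atomic classes are the differences $[D_+]-[D_-]$ of families. We write
\[
\cO(X)=K_0(C^*_u(X))\,/\,\{\text{atomic classes}\}
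\]
for the \emph{obstruction group}. A subset $E\subset X$ is \emph{$c$-dense} if each point of $X$ lies within distance $c$ of $E$. It is a \emph{net} if it is $c$-dense for some $c$.

\begin{lemma}\label{lem:fill}
Let $P,Q$ be controlled projections.
\begin{enumerate}
\item[(i)] If $P$ fills $Y$ and $P\lesssim Q$, then $Q$ fills $Y$.
\item[(ii)] If $P$ fills $X$, then $E\lesssim P$ for some net $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon,r$ be the constants in the definition of filling.

(i) Let $V$ implement $P\lesssim Q$, and approximate it within $\varepsilon/2$ by an operator of propagation at most $r'$. For $x\in Y$ we have $\|V\chi_{B_r(x)}\|\ge\varepsilon$, and therefore $\|\chi_{B_{r+r'}(x)}V\|\ge\varepsilon/2$. Now use $V=QV$.

(ii) After decreasing $\varepsilon$, choose unit vectors $\xi_x$ supported in $B_r(x)$ with $\|P\xi_x\|\ge\varepsilon$. Choose a self-adjoint $P'$ of propagation at most $r'$ with $\|P-P'\|\le\varepsilon^2/4$. Let $E$ be a maximal set whose points have mutual distances greater than $2r+r'$. It is a net, and $W\delta_x=\xi_x$ defines a controlled isometry on $\ell^2(E)$. The operator $W^*P'W$ is diagonal, with entries at least $3\varepsilon^2/4$. Hence $W^*PW\ge\varepsilon^2/2$, and $PW$ is bounded below.
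\end{proof}

\begin{lemma}\label{lem:hall}
Two families satisfy $D\lesssim D'$ if and only if there is an injection $D\to D'$ which moves the centres by a bounded distance.
\end{lemma}

\begin{proof}
Such an injection defines an isometry of finite propagation. Conversely, a controlled isometry $\ell^2(D)\to\ell^2(D')$ is approximated by an injective operator, of propagation at most $r$ say. Counting dimensions, every finite $F\subset D$ has at least $|F|$ elements of $D'$ within distance $r$. Hall's marriage theorem, which holds for locally finite bipartite graphs, provides the injection.
\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose that $|B_\rho(x)|\ge kN(c)$ for all $x\in X$. Then there is a net $R$ such that $kR\lesssim E$ for every $c$-dense set $E$. Moreover, every controlled projection $P$ satisfies $P\lesssim lR$ for some $l$.
\end{lemma}

\begin{proof}
Let $R$ be a maximal set with mutual distances greater than $2(\rho+c)$. The balls $B_{\rho+c}(x)$, $x\in R$, are disjoint. Each contains at least $k$ points of $E$, because a point of $E$ is within distance $c$ of at most $N(c)$ points of $B_\rho(x)$. This gives $kR\lesssim E$. As $R$ is a net and $X$ has bounded geometry, $X\lesssim l'R$ for some $l'$, and Lemma~\ref{lem:free} gives the last claim.
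\end{proof}

\subsection{Comparison with literature}

The algebra of controlled operators is the uniform algebra of \v Spakula and Willett \cite{SW}, and Lemma~\ref{lem:free} reflects its known Morita equivalence with $C^*_u(X)$. The use of Hall's theorem in coarse geometry is familiar, e.g.\ from \cite{Whyte}. Kubota \cite{Kubota} proposed the $K$-theory of $C^*_u(X)$ as a classification of \emph{stable} phases. Chung and Shapiro \cite{CS} classify insulators on $\ZZ^d$ up to homotopy under a different notion of locality, for which the strong invariant suffices. Wannier bases that are covariant over the hull of an aperiodic pattern are treated in \cite{BM}, again in terms of free modules.

Cancellation for all projections over $C^*_u(X)$ holds only in asymptotic dimension zero \cite{LW}, so a hypothesis such as filling is needed in the next section. For non-amenable $X$, projections which fill $X$ are full and properly infinite, cf.\ \cite{ALLW}, and in that case Thm.~\ref{thm:cancel} also follows from the work of Cuntz \cite{Cuntz}. Deducing cancellation and stability of $K_1$ from a general position statement is the classical stable rank strategy \cite{Rieffel,Warfield}. Selector forms of the Kadison--Singer theorem, of which Lemma~\ref{lem:select} is an instance, are due to Bownik and Londner \cite{BL}. To our knowledge, they have not previously been used to supply general position in $K$-theory.

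\section{Selectors and cancellation}\label{sec:cancel}

\begin{theorem}[{\cite[Thm.~1.4]{MSS}}]\label{thm:MSS}
Let $\epsilon>0$, and let $y_1,\dots,y_m$ be independent, finitely supported random vectors in a finite-dimensional complex Hilbert space. If $\sum\mathbb E\,y_iy_i^*=1$ and $\mathbb E\|y_i\|^2\le\epsilon$ for all $i$, then $\|\sum y_iy_i^*\|\le(1+\sqrt\epsilon)^2$ with positive probability.
\end{theorem}

The hypothesis can be weakened to $\sum\mathbb E\,y_iy_i^*\le1$. Indeed, we can add short deterministic vectors to achieve equality, and discard them afterwards.

\emph{For the rest of the paper, we fix $n=1000$.} Let $R$ be a family. A map $s:R\to\{1,\dots,n\}$ defines an isometry
\[
s:\ell^2(R)\longrightarrow\ell^2(nR),\qquad\delta_i\longmapsto\delta_{(i,s(i))},
\]
which we call a \emph{selector}. It has propagation zero, and so it is controlled \emph{however the map $s$ is chosen}. We say that operators $v_1,\dots,v_k$ with the same domain and target are \emph{independent} if $(\xi_1,\dots,\xi_k)\mapsto\sum v_a\xi_a$ is bounded below.

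\begin{lemma}\label{lem:select}
Let $k\le6$, and let $F_1,\dots,F_k$ be isometries from $\ell^2(nR)$ to a Hilbert space. Then there are selectors $s_1,\dots,s_k$ such that $F_1s_1,\dots,F_ks_k$ are independent.
\end{lemma}

\begin{proof}
Suppose first that $R$ is finite. Choose the values $s_a(i)$ independently and uniformly at random, and put
\[
y_{a,i}=\sqrt{n/k}\;F_a\delta_{(i,s_a(i))},\qquad 1\le a\le k,\quad i\in R.
\]
Then $\sum\mathbb E\,y_{a,i}y_{a,i}^*=\frac1k\sum_aF_aF_a^*\le1$ and $\|y_{a,i}\|^2=n/k$. By Thm.~\ref{thm:MSS}, for some choice the isometries $f_a=F_as_a$ satisfy
\begin{equation}\label{eq:upper}
\Bigl\|\sum_af_af_a^*\Bigr\|\le\frac kn\Bigl(1+\sqrt{n/k}\Bigr)^2=\Bigl(1+\sqrt{k/n}\Bigr)^2<\frac76 .
\end{equation}
For infinite $R$, consider the choices which satisfy the first inequality in \eqref{eq:upper} after restriction to a given finite subset of $R$. They form a nonempty closed subset of the compact space $(\{1,\dots,n\}^R)^k$, which decreases as the finite subset grows. Any point in the intersection of these sets satisfies \eqref{eq:upper}.

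For $a\ne b$, we have $\|f_af_a^*+f_bf_b^*\|=1+\|f_a^*f_b\|$, so that $\|f_a^*f_b\|\le1/6$. The Gram operator $(f_a^*f_b)_{a,b}$ has identities on its diagonal, and is therefore at least $1-5/6$.
\end{proof}

For a controlled projection $\Pi$, let $\cV(R,\Pi)$ be the space of controlled operators $\ell^2(R)\to\Ran\Pi$ which are bounded below, with the norm topology. We will use two evident facts. The convex hull of independent elements lies in $\cV(R,\Pi)$. And independent elements remain independent if we adjoin an element of $\cV(R,\Pi)$ whose range is orthogonal to all of theirs.

\begin{proposition}\label{prop:one}
Let $P,Q$ be controlled projections, and let $R$ be a family with $nR\lesssim P$ and $nR\lesssim Q$. If $P\oplus lR\cong Q\oplus lR$ for some $l$, then $P\cong Q$.
\end{proposition}

\begin{proof}
The hypotheses persist if we add copies of $R$ to $P$ and $Q$, so by induction it suffices to treat $l=1$. Put $\Pi=P\oplus R$. There are two isometries $v_1,v_2\in\cV(R,\Pi)$ with
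\[
\Pi-v_1v_1^*\cong P,\qquad\Pi-v_2v_2^*\cong Q .
\]
By assumption, there are controlled isometries $F_a:\ell^2(nR)\to\Ran\Pi$ with $F_a^*v_a=0$, for $a=1,2$. Lemma~\ref{lem:select} gives independent $f_1=F_1s_1$ and $f_2=F_2s_2$. Each consecutive pair in
\[
v_1,\quad f_1,\quad f_2,\quad v_2
\]
is independent, so the polygonal path $v(t)$ through these points stays in $\cV(R,\Pi)$. The controlled projections $\Pi-v(t)\bigl(v(t)^*v(t)\bigr)^{-1}v(t)^*$ form a homotopy from $\Pi-v_1v_1^*$ to $\Pi-v_2v_2^*$.
\end{proof}

\begin{theorem}\label{thm:cancel}
If two controlled projections $P,Q$ fill $X$ and $[P]=[Q]$, then $P\cong Q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fill} and \eqref{eq:stable}, there are $c$-dense sets $E,E'$ and a family $D$ with
\begin{equation}\label{eq:three}
E\lesssim P,\qquad E'\lesssim Q,\qquad P\oplus D\cong Q\oplus D .
\end{equation}
Put $m=nN(c)$.

Suppose first that all balls of some fixed radius contain at least $m$ points. Lemma~\ref{lem:sparse} gives $R$ with $nR\lesssim P$, $nR\lesssim Q$ and $D\lesssim lR$. Adding the complement of $D$ in $lR$ to the last relation of \eqref{eq:three} yields $P\oplus lR\cong Q\oplus lR$, and Prop.~\ref{prop:one} applies.

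In general, $X$ may contain small isolated clusters, which we split off. For $\rho\ge c$, the \emph{$\rho$-components} of $X$ are the classes of the equivalence relation generated by $d(x,y)\le\rho$. Put $\Phi_\rho(T)=\sum_C\chi_CT\chi_C$, the sum being over all $\rho$-components. The map $\Phi_\rho$ is contractive, preserves controlled operators, and fixes those of propagation at most $\rho$. Hence $\Phi_\rho(T)\to T$ as $\rho\to\infty$, for every controlled $T$. In particular, the block diagonal controlled projections $P_\rho=1_{[1/2,\infty)}(\Phi_\rho(P))$ converge to $P$, and likewise $Q_\rho\to Q$.

If $U$ implements the last relation of \eqref{eq:three}, then
\[
U_\rho=(Q_\rho\oplus D)\,\Phi_\rho(U)\,(P_\rho\oplus D)\longrightarrow U .
\]
So for large $\rho$, the polar part of $U_\rho$ is a block diagonal equivalence $P_\rho\oplus D\cong Q_\rho\oplus D$. The other two relations are treated in the same way. Fix a large $\rho$, and replace $P,Q$ by the equivalent projections $P_\rho,Q_\rho$. Now \eqref{eq:three} holds on every union of $\rho$-components.

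Let $Z$ be the union of the components with at least $m$ points. Every ball of radius $m\rho$ in $Z$ contains at least $m$ points. Since $\rho\ge c$, the sets $E\cap Z$ and $E'\cap Z$ are $c$-dense in $Z$. The first case, applied to $Z$, gives $\chi_ZP\cong\chi_ZQ$.

Each remaining component $C$ has fewer than $m$ points and diameter at most $m\rho$. The ranks of $\chi_CP$ and $\chi_CQ$ are bounded uniformly in $C$, as we see by approximating $P$ and $Q$ within distance less than $1$ by operators with blocks of bounded rank. These two ranks are equal by \eqref{eq:three}. Choose a partial isometry from $\chi_CP$ to $\chi_CQ$ for each $C$. The direct sum of these is controlled, which completes the equivalence.
\end{proof}

\section{Unitary groups}\label{sec:unitary}

Let $\rU(\Pi)$ denote the group of controlled unitaries of $\Ran\Pi$. For Thm.~\ref{thm:B} we need to contract loops in $\cV(R,\Pi)$, as well as to connect points.

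\begin{definition}
A \emph{bridge} from $v$ to $v'$ in $\cV(R,\Pi)$ is a pair of independent controlled isometries $G,G':\ell^2(nR)\to\Ran\Pi$ with $G^*v=0$ and $G'^*v'=0$.
\end{definition}

For any selectors $s,s'$, the polygonal path through $v,Gs,G's',v'$ lies in $\cV(R,\Pi)$. Its homotopy class with fixed endpoints depends only on the bridge. Indeed, every convex combination of two selectors is bounded below by $1/\sqrt2$, so we can deform $s$ and $s'$ linearly. Interchanging $G$ and $G'$ reverses the path.

\begin{lemma}\label{lem:bridge}
The following hold in $\cV(R,\Pi)$.
\begin{enumerate}
\item[(i)] If there are controlled isometries $F,F':\ell^2(n^2R)\to\Ran\Pi$ with $F^*v=0$ and $F'^*v'=0$, then there is a bridge from $v$ to $v'$.
\item[(ii)] A loop composed of at most three bridges is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:select} to $F,F'$ and the family $nR$.

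For (ii), note that the bridges involve at most six isometries. By Lemma~\ref{lem:select}, we can choose the selectors so that the resulting elements of $\cV(R,\Pi)$ are independent, all together. At each endpoint $v$ of a bridge, the loop passes through three consecutive points $g',v,g$, where $g'$ and $g$ are among the selected elements and have ranges orthogonal to that of $v$. These three points are independent, so the two segments can be straightened to the segment from $g'$ to $g$. After doing so at each endpoint, the loop lies in the convex hull of the selected elements.
\end{proof}

\begin{proposition}\label{prop:unitary}
If $n^2R\lesssim\Pi$, then the map $\pi_0\rU(\Pi)\to\pi_0\rU(\Pi\oplus R)$ induced by $u\mapsto u\oplus1$ is bijective.
\end{proposition}

\begin{proof}
Write $\cV=\cV(R,\Pi\oplus R)$, and let $j\in\cV$ be the inclusion of the second summand. Polar decomposition retracts $\cV$ onto its subspace $\cV_0$ of isometries. For nearby $v,v'\in\cV_0$, the polar part of $v'v^*+(1-v'v'^*)(1-vv^*)$ is a unitary which carries $v$ to $v'$ and depends continuously on $v'$. Hence
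\[
\rU(\Pi\oplus R)\longrightarrow\cV_0,\qquad u\longmapsto uj,
\]
is a fibre bundle over a union of components of $\cV_0$, with fibre $\rU(\Pi)$. In view of its exact homotopy sequence, we must show two things: that $uj$ can be joined to $j$ in $\cV$ for every $u$, and that every loop $v_t=u_tj$ is contractible in $\cV$, where $u_t$ is a path with $u_0=1$ and $u_1j=j$.

Fix a controlled isometry $F:\ell^2(n^2R)\to\Ran\Pi$. We have $F^*j=0$ and $(uF)^*uj=0$. So there is a bridge from $j$ to $uj$ by Lemma~\ref{lem:bridge}(i), which proves the first claim.

For the second, let $F_1,F_2$ be the restrictions of $F$ to two disjoint copies of $nR$. Choose $0=t_0<\dots<t_l=1$ such that $\|u_t-u_{t_{i-1}}\|<1$ for $t\in[t_{i-1},t_i]$. For such $t$ we have $\|(u_{t_{i-1}}F_1)^*u_tF_2\|<1$, because $F_1^*F_2=0$. Thus $(u_{t_{i-1}}F_1,u_tF_2)$ is a bridge from $v_{t_{i-1}}$ to $v_t$. It depends continuously on $t$, and at $t=t_{i-1}$ it gives a contractible loop by Lemma~\ref{lem:bridge}(ii). Consequently the bridge $\beta_i$ obtained at $t=t_i$ is homotopic to the restriction of $v_t$ to $[t_{i-1},t_i]$.

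Now choose bridges $\alpha_i$ from $j$ to $v_{t_i}$. By Lemma~\ref{lem:bridge}(ii), the path $\alpha_{i-1}\beta_i$ is homotopic to $\alpha_i$, and the loops $\alpha_0$ and $\alpha_l$ are contractible. Hence so is $\beta_1\cdots\beta_l$.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{proof}[Proof of Thm.~\ref{thm:A}]
Prop.~\ref{prop:improve} shows that (i) and (ii) are equivalent. If (ii) holds, then $P\cong D$ for a family $D$, so $[P]$ is atomic.

Assume (iii). By \eqref{eq:stable}, there are families $D_\pm$ with $P\oplus D_-\cong D_+$. By Lemma~\ref{lem:fill}, $E\lesssim P$ for some net $E$. Thus $E\oplus D_-\lesssim D_+$, and Lemma~\ref{lem:hall} provides an injection $\iota:E\sqcup D_-\to D_+$ of bounded displacement. Put $D=D_+\setminus\iota(D_-)$. Then $D_+\cong D\oplus D_-$, so $[P]=[D]$. Moreover $D$ contains $\iota(E)$, and therefore fills $X$. Thm.~\ref{thm:cancel} gives $P\cong D$, which is (ii). Note that this last implication holds for every controlled projection which fills $X$.
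\end{proof}

The filling assumption cannot simply be omitted.

\begin{example}\label{ex:layer}
Let $P$ be a periodic Chern insulator in the plane $\ZZ^2\times\{0\}$ of $X=\ZZ^3$. Let $P_{\ge a}$ be the stack of its translates at all heights $\ge a$. Then $P\oplus P_{\ge1}\cong P_{\ge0}\cong P_{\ge1}$, so $[P]=0$ in $K_0(C^*_u(\ZZ^3))$. But a controlled Wannier basis for $P$ would give one in the plane, which the Chern number forbids.
\end{example}

The remedy is to compute the class in the region which $P$ occupies.

\begin{definition}
A \emph{carrier} of $P$ is a subset $Y\subset X$ such that $P$ fills $Y$ and $\|P\chi_{X\setminus Y}\|<1$.
\end{definition}

For a carrier $Y$, the operator $\chi_YP$ is bounded below on $\Ran P$. Its range projection $P_Y$ is controlled and satisfies $P_Y\cong P$. We regard it as a projection over the metric space $Y$, which it fills by Lemma~\ref{lem:fill}(i).

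\begin{theorem}\label{thm:general}
For an arbitrary insulator $P$, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ has a good Wannier basis.
\item[(ii)] $P$ has a controlled Wannier basis.
\item[(iii)] $P$ has a carrier $Y$ for which $[P_Y]$ vanishes in $\cO(Y)$.
\item[(iv)] $P$ has a carrier, and $[P_Y]$ vanishes in $\cO(Y)$ for every carrier $Y$.
\end{enumerate}
If $X$ has property A, for instance if it has finite asymptotic dimension, then every insulator has a carrier.
\end{theorem}

\begin{proof}
Again (i) and (ii) are equivalent by Prop.~\ref{prop:improve}, and (iv) implies (iii). Given (iii), the proof of Thm.~\ref{thm:A}, applied over $Y$, shows that $P_Y\cong D$ for some family $D$. Hence $P\cong D$, which is (ii).

Assume (ii), and let $V:\ell^2(D)\to\cH$ be a controlled isometry onto $\Ran P$. Approximate it within distance less than $1$ by an operator of propagation at most $r$, and let $Y_0$ be the $r$-neighbourhood of the set of centres. Then $\|\chi_{X\setminus Y_0}P\|=\|\chi_{X\setminus Y_0}V\|<1$. Since $D$ fills $Y_0$, so does $P$, and $Y_0$ is a carrier.

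Now let $Y$ be any carrier. We have $D\cong P_Y$, so there is an injective operator of finite propagation from $\ell^2(D)$ to $\chi_Y\cH$. All centres therefore lie within a bounded distance of $Y$. After moving them into $Y$, the equivalence $D\cong P_Y$ holds over $Y$. This proves (iv).

Finally, property A implies operator norm localisation \cite{Sako}: for every $r$ there is $L$ such that each $T$ of propagation at most $r$ satisfies $\|T\xi\|\ge\|T\|/2$ for some unit vector $\xi$ whose support has diameter at most $L$. Choose $P'$ of propagation at most $r$ with $\|P-P'\|\le1/8$, take the corresponding $L$, and put
\[
Y=\bigl\{x\in X:\|P\chi_x\|\ge1/(8N(L))\bigr\}.
\]
Clearly $P$ fills $Y$. For $T=P'\chi_{X\setminus Y}$ and $\xi$ as above, we have $\|T\xi\|\le1/8+1/8$. Hence $\|T\|\le1/2$ and $\|P\chi_{X\setminus Y}\|\le5/8$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:B}]
A path of gapped Hamiltonians yields a path of Fermi projections, so the condition is necessary.

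Conversely, let $[P_0]=[P_1]$, and write $1$ for the identity of $\ell^2(X)\otimes\CC^k$. Thm.~\ref{thm:cancel} gives $P_0\cong P_1$ and $1-P_0\cong1-P_1$. So there is $u\in\rU(1)$ with $uP_0u^*=P_1$; here $\rU(1)$ is the unitary group of $\mathrm M_k(C^*_u(X))$. By Lemmas~\ref{lem:fill} and \ref{lem:sparse} and the assumption on balls, there is a net $R$ with $n^2R\lesssim P_0$, and $(1-P_0)\oplus Q\cong lR$ for some $Q$ and $l$. Consider the stabilisation maps
\[
\pi_0\rU(P_0)\xrightarrow{\ a\ }\pi_0\rU(1)\xrightarrow{\ b\ }\pi_0\rU(1\oplus Q)\xrightarrow{\ c\ }\pi_0\rU\bigl(1\oplus Q\oplus(1-P_0)\bigr).
\]
Both $ba$ and $cb$ add $l$ copies of $R$, so they are bijective by Prop.~\ref{prop:unitary}. It follows that $b$, and then $a$, is bijective. Choose $w\in\rU(P_0)$ such that $w+(1-P_0)$ lies in the component of $u^*$. The unitary $u(w+1-P_0)$ is connected to the identity and conjugates $P_0$ to $P_1$. Thus $P_0$ and $P_1$ are homotopic.

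The segment from $H_j$ to $1-2P_j$ consists of invertible operators. We have therefore joined $H_0$ to $H_1$ within the open set of invertible self-adjoint elements of $\mathrm M_k(C^*_u(X))$. Approximate this path by a polygonal one, with the same endpoints, whose vertices have finite propagation.
\end{proof}

\begin{corollary}
Let $X$ and $H_0$ be as in Thm.~\ref{thm:B}. Then $P_0$ has a good Wannier basis if and only if $H_0$ can be deformed to a diagonal Hamiltonian on $\ell^2(X)\otimes\CC^k$ without closing the gap.
\end{corollary}

\begin{proof}
If such a deformation exists, then $[P_0]$ is atomic and Thm.~\ref{thm:A} applies. Conversely, let $P_0\cong D$, and choose a net $E\lesssim1-P_0$. Lemma~\ref{lem:hall} injects $D\sqcup E$ into $kX$. The coordinate projection $P_1$ onto the image of $D$ is equivalent to $P_0$, and both $P_1$ and $1-P_1$ fill $X$. Apply Thm.~\ref{thm:B} with $H_1=1-2P_1$.
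\end{proof}

\section{Application to specific geometries}\label{sec:appl}

It remains to compute obstruction groups, for which standard tools are available. All of $\cO(X)$ is realised by insulators. Indeed, each element is represented by a projection $P$ over $C^*_u(X)$, which fills $X$ once we add a copy of $X$, and $P$ is equivalent to the Fermi projection of any close self-adjoint approximation of $1-2P$ with finite propagation.

\subsection{Spaces of asymptotic dimension one}

Li and Willett \cite{LW} proved that $\cO(Y)=0$ if $Y$ has asymptotic dimension at most one. This condition passes to subsets, so Thm.~\ref{thm:general} has the following consequence. It applies, for example, to all trees of bounded degree.

\begin{corollary}
If $X$ has asymptotic dimension at most one, then every insulator has a good Wannier basis.
\end{corollary}

\subsection{A spectral sequence}

Let $B$ be a closed oriented $d$-manifold which is either a flat torus or negatively curved, and let $\Gamma=\pi_1(B)$. We identify $X=\Gamma$ with an orbit in the universal cover $M$, and take the translates of a fundamental domain as cells. The operators under study need not be $\Gamma$-invariant.

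The group $\Gamma$ has finite asymptotic dimension, and satisfies the Baum--Connes conjecture with coefficients \cite{Kasparov,Lafforgue}. For every $\Gamma$-$C^*$-algebra $A$ we thus have Kasparov's natural spectral sequence \cite[\S6]{Kasparov},
\begin{equation}\label{eq:ss}
E^2_{p,q}=H_p(\Gamma;K_q(A))\cong H^{d-p}(\Gamma;K_q(A))\ \Longrightarrow\ K_{p+q}(A\rtimes_r\Gamma),
\end{equation}
whose lowest filtration step is the image of $K_*(A)$. The nonseparable case follows by taking the direct limit over separable invariant subalgebras.

For $A=\ell^\infty(\Gamma)$, the crossed product is $C^*_u(X)$. We have $K_1(A)=0$, and $H^k(\Gamma;K_0(A))$ is the cohomology $H^k_\infty(M;\ZZ)$ of the complex of \emph{bounded} integral cellular cochains on $M$.

\begin{lemma}\label{lem:real}
We have $H^0_\infty(M;\ZZ)=\ZZ$, and $H^k_\infty(M;\ZZ)\cong H^k_\infty(M;\RR)$ for $k\ge1$.
\end{lemma}

\begin{proof}
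The quotient of the bounded real cochains by the bounded integral ones is the complex of all $\RR/\ZZ$-valued cochains. As $M$ is contractible, its cohomology consists of the constants in degree zero, and these lift to $\RR$. Now use the long exact sequence.
\end{proof}

\subsection{Euclidean space}

Let $\Gamma=\ZZ^d$, and let $\Omega=\beta\ZZ^d\times_{\ZZ^d}\RR^d$ be the mapping torus of the Stone--\v Cech compactification. Its \v Cech cohomology is $H^k(\Omega;\ZZ)=H^k_\infty(\RR^d;\ZZ)$. The Connes--Thom isomorphism \cite{Connes} identifies $K_0(C^*_u(\ZZ^d))$ with $K^d(\Omega)$, and \eqref{eq:ss} with the Atiyah--Hirzebruch spectral sequence of $\Omega$. For $1\le j\le d/2$, let $c_j(P)$ be the component of degree $d-2j$ of the Chern character of $[P]\in K^d(\Omega)$. By Lemma~\ref{lem:real},
\[
c_j(P)\in H^{d-2j}_\infty(\RR^d;\RR)\quad\text{if }2j<d,\qquad c_j(P)\in\ZZ\quad\text{if }2j=d .
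\]

\begin{corollary}
An insulator $P$ which fills $\ZZ^d$ or $\RR^d$ has an exponentially localised Wannier basis if and only if $c_j(P)=0$ for all $1\le j\le d/2$. Moreover, these classes induce an isomorphism
\[
\cO(\ZZ^d)\cong\bigoplus_{1\le j\le d/2}H^{d-2j}_\infty(\RR^d;\ZZ).
\]
\end{corollary}

\begin{proof}
We use two facts from \cite{AH}. From the second page on, the differentials of the spectral sequence take torsion values. And the leading term of the Chern character of a class is the rational image of its class in the associated graded group.

By Lemma~\ref{lem:real}, $H^*(\Omega;\ZZ)$ is torsion-free, so all these differentials vanish. A class in filtration $k<d$ thus lies in filtration $k+1$ precisely when its Chern character vanishes in degree $k$. By induction, all $c_j$ vanish precisely on filtration $d$, which is the group of atomic classes. Since every integral class occurs as a leading term, and the groups in positive degrees are rational vector spaces, we can prescribe the $c_j$ one after another. This gives the isomorphism. The first assertion follows from Thm.~\ref{thm:A} and Remark~\ref{rem:decay}.
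\end{proof}

For $d\ge3$, the group $\cO(\ZZ^d)$ contains a nonzero real vector space, whereas the $K_0$-group of the Roe algebra is $0$ or $\ZZ$. So the obstruction of \cite{LT2} is incomplete in these dimensions.

\subsection{Planes and hyperbolic spaces}

Write $C^*(M)$ for the Roe algebra, which contains the controlled operators.

\begin{corollary}\label{cor:hyp}
Let $M$ be the Euclidean plane, or the universal cover of a closed negatively curved manifold of even dimension $d$. Let $P$ be an insulator on $M$, and if $d>2$, assume that it fills $X$. Then $P$ has a good Wannier basis if and only if its class in $K_0(C^*(M))\cong\ZZ$ vanishes. In the negatively curved case, $K_0(C^*_u(X))\cong\ZZ$ as well.
\end{corollary}

\begin{proof}
After passing to a double cover, we may assume that $B$ is oriented. The Roe algebra is $A\rtimes_r\Gamma$ for $A=\ell^\infty(\Gamma,\cK)$, where $\cK$ denotes the compact operators. Here $K_1(A)=0$, and $K_0(A)$ is the group of all functions $\Gamma\to\ZZ$; see \cite{WY}. So the only nonzero column of \eqref{eq:ss} is $p=d$, with entry $H^0(M;\ZZ)=\ZZ$. In particular, atomic classes vanish in $K_0(C^*(M))$.

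If $\Gamma$ is hyperbolic, then $H^k_\infty(M;\RR)=0$ for $k\ge2$, by a theorem of Mineyev \cite{Mineyev}. Together with Lemma~\ref{lem:real}, this shows that for $A=\ell^\infty(\Gamma)$ only the columns $p=d$ and $p=d-1$ are nonzero. Hence $K_0(C^*_u(X))\cong H^0_\infty(M;\ZZ)=\ZZ$. In the Euclidean plane, the even columns are $p=0$ and $p=2$, so that $\cO(X)\cong H^0_\infty(M;\ZZ)$. In either case, naturality of \eqref{eq:ss} shows that $\cO(X)\to K_0(C^*(M))$ is an isomorphism. If $P$ fills $X$, we conclude by Thm.~\ref{thm:A}.

Suppose that $d=2$ and that $P$ does not fill $X$. By Thm.~\ref{thm:general} it has a carrier $Y$, which cannot be a net. Let $A\subset\ell^\infty(\Gamma)$ be the closure of the functions supported within a bounded distance of $Y$. Then $C^*_u(Y)$ is a full corner of $A\rtimes_r\Gamma$, and the image of $K_0(A)$ consists of the atomic classes. By \eqref{eq:ss}, $\cO(Y)\cong H^0(\Gamma;K_0(A))$. This is the group of constant integer functions supported near $Y$, which is zero. So $P$ has a good Wannier basis, and its class in $K_0(C^*(M))$, being atomic, vanishes.
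\end{proof}

In the Euclidean plane, this integer is the Chern number, and we recover the dichotomy of \cite{Bols}. On a hyperbolic lattice in even dimension, Thm.~\ref{thm:B} shows that the same integer is a complete invariant of gapped Hamiltonians whose occupied and empty states both fill the lattice.

We end by returning to the periodic setting of \cite{LT1}.

\begin{example}
Let $B$ be a closed oriented hyperbolic $4$-manifold. Its Euler characteristic is positive and $\Gamma$ is residually finite, so after passing to a finite cover we may assume that $H_2(B;\QQ)\neq0$. Choose a map from a closed oriented surface to $B$ which represents a nonzero rational class. It defines an element of $K_0(B)\cong K_0(C^*_r(\Gamma))$ in filtration $2$. After adding a multiple of $[1]$, this element is the class of the Fermi projection $P\neq0$ of a $\Gamma$-invariant gapped Hamiltonian of finite propagation on $\ell^2(\Gamma)\otimes\CC^k$.

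Restriction to a subgroup $\Gamma'$ of finite index corresponds to the transfer, which is injective on $H_2(B;\QQ)$. So the module defined by $P$ is not even stably free over $C^*_r(\Gamma')$. Hence, for no such $\Gamma'$ is there a basis of $\Ran P$ consisting of the $\Gamma'$-translates of finitely many elements of this Hilbert module.

On the other hand, the image of $[P]$ in $K_0(C^*_u(\Gamma))$ also lies in filtration $2$, which is zero by the proof of Cor.~\ref{cor:hyp}. By Thm.~\ref{thm:A}, $P$ has a good Wannier basis. The orbitals of this crystal can be localised, but not periodically with respect to any supercell.
\end{example}

\end{document}
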